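\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\omv}{\omega^{\nu}}
\newcommand{\uv}{u^{\nu}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\weaktos}{\stackrel{*}{\rightharpoonup}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1}\hspace{0.5cm}\emph{#2}\par\nopagebreak\smallskip\noindent\ignorespaces}
\numberwithin{equation}{section}

\begin{document}

\title[The inviscid limit by convexity and comparison]{Strong convergence of the 2D vorticity in the inviscid limit by convexity and comparison}
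\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciampa, Crippa and Spirito proved that, as the viscosity vanishes, the vorticity of the $2D$ Navier-Stokes equations converges in $C([0,T];L^p)$, $1\le p<\infty$, to its renormalized Euler limit. We give a short proof on the torus and on the plane, including $p=1$, based on one strictly convex functional and Fatou's lemma. We then derive their logarithmic error estimate from the classical maximum principle, without flows or probability. The same maximum principle shows that the limit is always renormalized.
\end{abstract}

\maketitle

\section{Introduction}
The vorticity of an ideal incompressible fluid in a two-dimensional domain $D$ solves the Euler equations
\begin{equation}\label{eq:e}
\partial_t\om+u\cdot\nabla\om=0,\qquad u=K*\om,\qquad \om|_{t=0}=\om_0,
\end{equation}
and that of a fluid with viscosity $\nu>0$ solves the Navier-Stokes equations
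\begin{equation}\label{eq:ns}
\partial_t\omv+\uv\cdot\nabla\omv=\nu\Delta\omv,\qquad \uv=K*\omv,\qquad \omv|_{t=0}=\omv_0.
\end{equation}
Here $D$ is the plane $\R^2$ or the flat torus $\T$, and $K$ is its Biot-Savart kernel. Our subject is the convergence, as $\nu\to0$,
\begin{equation}\label{eq:strong}
\omv\to\om\quad\mbox{strongly in }C([0,T];L^p(D)).
\end{equation}

For $\om_0\in L^1\cap L^p$ with $p>1$, weak solutions of \eqref{eq:e} go back to DiPerna and Majda \cite{DPM}. Inviscid limits are renormalized in the sense of DiPerna and Lions \cite{DPL}: see \cite{LMN} for $p\ge2$, \cite{CS} for $1<p<2$, and \cite{CNSS} for $p=1$. On the torus, \eqref{eq:strong} was proved by Constantin, Drivas and Elgindi \cite{CDE} for bounded vorticity, and by Nussenzveig Lopes, Seis and Wiedemann \cite{NSW} for $p>1$, also with forcing. Independently of \cite{NSW}, Ciampa, Crippa and Spirito \cite{CCS} proved \eqref{eq:strong} for renormalized limits in the whole range $1\le p<\infty$, including the plane. On the torus and for $p>1$ they also showed that, for every $\delta>0$ and for small $\nu$,
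\begin{equation}\label{eq:rate}
\sup_{t\in[0,T]}\|\omv(t)-\om(t)\|_{L^p}\le\delta+\frac{C(\delta,\om_0)}{|\ln h_\nu|}+\|\omv_0-\om_0\|_{L^p},
\end{equation}
where $h_\nu:=\max\{\sqrt\nu,\|\uv-u\|_{L^1(L^1)}\}$. We give simpler proofs of these two statements, which are Theorems 3.2 and 2.3 of \cite{CCS}.

\medskip
The convergence \eqref{eq:strong} is proved in Section~\ref{sec:convex} by a \emph{convexity approach}. The only earlier proof we know that covers the whole range is the one in \cite{CCS}. It establishes equi-integrability, tightness and strong convergence of the velocities, and then applies a stability lemma to two auxiliary linear problems. For $p=1$ that lemma rests on the uniqueness theory of \cite{BC,CNSS} for vector fields whose gradient is a singular integral of an $L^1$ function. Our proof uses none of these ingredients.

We start from an observation made in \cite[Remark 2]{CDE} and in the introduction of \cite{NSW}. The $L^p$ norm is dissipated by \eqref{eq:ns} and conserved in the limit, so for $p>1$ weak convergence improves to strong convergence. This fails for $p=1$, since $|s|$ is not strictly convex. Our addition is to replace $|s|^p$ by a strictly convex function \emph{of the same size}, and to work with convergence in distributions only. A single argument then treats every $p$ and both domains. The principle that strict convexity improves weak convergence in $L^1$ is classical, see Visintin \cite{V}; we prove the version we need.

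\medskip
The estimate \eqref{eq:rate} is proved in Section~\ref{sec:comp} by a \emph{comparison approach}. In \cite{CCS} it comes from It\^o calculus for the difference between a stochastic flow and a regular Lagrangian flow. We instead bound the difference of two smooth solutions, evaluated at two points $x$ and $y$, by a supersolution of the form
\[
1+\tfrac12\ln\big(1+|x-y|^2/h^2\big)+f(t,x)+g(t,y),
\]
and then put $y=x$. The logarithm and its pairing with the maximal function are due to Crippa and De Lellis \cite{CDL}; they were applied to stochastic flows in \cite{CJ,CCS,BCC}. Eulerian forms of their idea use integral estimates with doubled variables and transported weights \cite{BJ}, or optimal transport with logarithmic cost \cite{Se,NSS}. Doubling the variables in a maximum principle is standard for viscosity solutions \cite{CIL}. Our Lemma~\ref{lem:two} can be read as a dual form of the flow estimate of \cite{CCS}, and we have not seen this form elsewhere.

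\medskip
Section~\ref{sec:ren} is not needed for either result. It shows that the comparison approach also makes the renormalization hypothesis superfluous, for all $p\ge1$ and on both domains. This was known from \cite{LMN,CS,CNSS}, but the proof given here uses no theory of transport by rough vector fields.

\section{The convexity approach}\label{sec:convex}
After stating the main result we prove two lemmas, one on time regularity and one on convexity, from which it follows quickly.

\subsection{Notation and main result}
Fix $T>0$, and let $\nu\in(0,1]$ run through a sequence tending to zero. Functions on $\T=\R^2/\Z^2$ are identified with periodic functions on $\R^2$, and vorticities on $\T$ have zero mean. Integrals without a domain are over $D$. Recall that $K\in L^1(D)+L^\infty(D)$. Our standing assumption is that $1\le p<\infty$, $\omv_0\in C^\infty_c(D)$, and
\begin{equation}\label{H}\tag{H}
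\omv_0\to\om_0\ \mbox{ in }L^1\cap L^p(D),\qquad
\uv\weaktos u\ \mbox{ in }L^\infty((0,T);L^2_{\mathrm{loc}}(D)).
\end{equation}
For such data \eqref{eq:ns} has a unique global smooth solution, and in the plane $\omv$ and its derivatives decay rapidly \cite{BA}. For every convex $\beta\ge0$ with $\beta(0)=0$,
\begin{equation}\label{eq:diss}
\int\beta(\omv(t))\de x\le\int\beta(\omv_0)\de x .
\end{equation}
Indeed, for smooth $\beta$ the left-hand side has derivative $-\nu\int\beta''(\omv)|\nabla\omv|^2\de x$, and the general case follows by approximation.

\begin{defn}\label{def:ren}
A pair $(u,\om)$ with $\om\in C([0,T];L^p(D))$ and $u=K*\om$ is a renormalized solution of \eqref{eq:e} if
\begin{equation}\label{eq:ren}
\int_0^T\!\!\int\gamma(\om)(\partial_t\varphi+u\cdot\nabla\varphi)\de x\de t+\int\gamma(\om_0)\varphi(0,x)\de x=0
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times D)$ and all bounded $\gamma\in C^1(\R)$ that vanish near zero.
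\end{defn}

\begin{thm}\label{thm:main}
Let $D=\R^2$ or $D=\T$, and assume \eqref{H}. If $(u,\om)$ is a renormalized solution of \eqref{eq:e}, then $\omv\to\om$ strongly in $C([0,T];L^q(D))$ for every $q\in[1,p]$.
\end{thm}

\begin{rem}
Definition~\ref{def:ren} is that of \cite{CCS}. In \cite[Theorem 3.2]{CCS} the data are supported in a fixed ball and converge in $L^p$, hence also in $L^1$. That theorem is therefore contained in Theorem~\ref{thm:main}.
\end{rem}

\subsection{Two preliminary lemmas}

\begin{lem}\label{lem:weak}
Assume \eqref{H} and let $\varphi\in C^\infty_c(D)$. The functions $t\mapsto\int\omv(t)\varphi\de x$ converge uniformly on $[0,T]$, and their limit equals $\langle\curl u(t),\varphi\rangle$ for a.e.\ $t$.
\end{lem}
\begin{proof}
Since $\uv\cdot\nabla\omv=\curl\dive(\uv\otimes\uv)$, we have
\[
\Big|\frac{\mathrm d}{\mathrm dt}\int\omv\varphi\de x\Big|\le C\int|\uv|^2|\nabla^2\varphi|\de x+\nu\int|\uv||\nabla\Delta\varphi|\de x .
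\]
By \eqref{H} the right-hand side is bounded uniformly in $\nu$ and $t$, and the functions converge weakly* in $L^\infty(0,T)$ to $\langle\curl u,\varphi\rangle$. Being equi-Lipschitz, they converge uniformly.
\end{proof}

For $1\le q<\infty$ we set
\[
\beta_q(s):=\big(2|s|-\ln(1+|s|)\big)^q,\qquad B_q(f):=\int\beta_q(f)\de x .
\]
The function $\beta_q$ is strictly convex, also for $q=1$, and
\begin{equation}\label{eq:size}
|s|^q\le\beta_q(s)\le2^q|s|^q .
\end{equation}
In particular $B_q$ is finite and continuous on $L^q(D)$.

\begin{lem}\label{lem:convex}
Let $f_n,f\in L^q(D)$. If $f_n\to f$ in distributions and $\limsup_n B_q(f_n)\le B_q(f)$, then $f_n\to f$ in $L^q(D)$.
\end{lem}
\begin{proof}
We drop the index $q$ and put $g_n=(f_n+f)/2$. If $\rho$ is a standard mollifier, then $g_n*\rho\to f*\rho$ pointwise. By Fatou's lemma and Jensen's inequality,
\[
B(f*\rho)\le\liminf_n B(g_n*\rho)\le\liminf_n B(g_n).
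\]
Shrinking the support of $\rho$ gives $B(f)\le\liminf_n B(g_n)$. Hence the nonnegative functions
\[
\beta(f_n)+\beta(f)-2\beta(g_n)
\]
tend to zero in $L^1$. It suffices to show that each subsequence has a further subsequence converging to $f$, so we may assume that they tend to zero a.e. By strict convexity, $\beta(r)+\beta(s)-2\beta(\frac{r+s}2)$ increases strictly from zero as $r$ moves away from $s$. Therefore $f_n\to f$ a.e.

By \eqref{eq:size}, $2^q(\beta(f_n)+\beta(f))-|f_n-f|^q\ge0$. Fatou's lemma now yields
\[
2^{q+1}B(f)\le2^{q+1}B(f)-\limsup_n\|f_n-f\|_{L^q}^q .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
There are three steps.

\step{1}{Uniform weak convergence.}
Since $\curl u=\om\in C([0,T];L^p)$, Lemma~\ref{lem:weak} gives
\begin{equation}\label{eq:unifweak}
\sup_{t\in[0,T]}\Big|\int(\omv(t)-\om(t))\varphi\de x\Big|\to0\qquad\mbox{for all }\varphi\in C_c^\infty(D).
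\end{equation}
Together with \eqref{eq:diss} for $\beta(s)=|s|$, this shows that $\|\om(t)\|_{L^1}\le\|\om_0\|_{L^1}$. Thus $u=K*\om$ is bounded in $L^1+L^\infty$, uniformly in time.

\step{2}{Conservation of $B_q$ in the limit.}
Let $\gamma\in C_c^1(\R\setminus\{0\})$. Then $\gamma(\om)$ is bounded in $L^1\cap L^\infty$ uniformly in time, so $u\gamma(\om)$ is integrable on $(0,T)\times D$. We may therefore use test functions in \eqref{eq:ren} that depend only on $t$: in the plane, a cut-off at radius $R$ produces a flux term of size $O(1/R)$. It follows that
\[
\int\gamma(\om(t))\de x=\int\gamma(\om_0)\de x
\]
for a.e.\ $t$. The left-hand side is continuous in $t$, because $|\gamma(s)|\le C|s|^p$, so the identity holds for all $t$. Letting $\gamma$ increase to $\beta_q$, we obtain
\begin{equation}\label{eq:cons}
B_q(\om(t))=B_q(\om_0)<\infty\qquad\mbox{for all }t\in[0,T],\ q\in[1,p].
\end{equation}

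\step{3}{Conclusion.}
If the theorem fails, then along a subsequence there are times $t_\nu\to t$ with $\|\omv(t_\nu)-\om(t_\nu)\|_{L^q}\ge c>0$. By \eqref{eq:unifweak} and the continuity of $\om$, both $\omv(t_\nu)$ and $\om(t_\nu)$ tend to $\om(t)$ in distributions. By \eqref{eq:diss} and \eqref{eq:cons},
\[
B_q(\omv(t_\nu))\le B_q(\omv_0)\to B_q(\om_0)=B_q(\om(t)),\qquad B_q(\om(t_\nu))=B_q(\om(t)).
\]
By Lemma~\ref{lem:convex} both sequences tend to $\om(t)$ in $L^q$, a contradiction.
\end{proof}

\section{The comparison approach}\label{sec:comp}
We now turn to \eqref{eq:rate}. From Section~\ref{sec:convex} we use only Lemma~\ref{lem:weak}.

\subsection{Statement and preliminaries}
\begin{thm}\label{thm:rate}
Let $D=\T$ and $1<p<\infty$, and assume \eqref{H}. Then $h_\nu\to0$, and $\omv\to\om:=\curl u$ strongly in $C([0,T];L^p(\T))$. For every $\delta>0$, the estimate \eqref{eq:rate} holds whenever $h_\nu<1$, with a constant depending only on $\delta,\om_0,p,T$.
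\end{thm}

\begin{rem}
This contains \cite[Theorem 2.3]{CCS}, where $(u,\om)$ is in addition assumed to be a Lagrangian solution.
\end{rem}

We write
\[
\|f\|_*:=\inf\{\|f_1\|_{L^1}+\|f_2\|_{L^\infty}:f=f_1+f_2\}.
\]
On $\T$ this is just the $L^1$ norm; the notation lets us reuse the next lemma in the plane. A function on $[0,T]\times D$ is called \emph{regular} if it is smooth and bounded, with bounded derivatives of every order. Each $\uv$ is regular. We use the following classical facts.
\begin{itemize}
\item[(F1)] Let $a$ be regular and divergence-free, and let $\nu\ge0$. For regular data, the Cauchy problem for $\partial_tf+a\cdot\nabla f-\nu\Delta f=F$ has a unique regular solution. If $F=0$, the evolution does not increase any $L^q$ norm, $1\le q\le\infty$, and data in $C_c^\infty$ give solutions that decay rapidly with their derivatives. By Duhamel's formula, $\|f(t)\|_*\le\int_0^t\|F\|_*\de s$ if $f(0)=0$.
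\item[(F2)] Let $\cM$ be the Hardy-Littlewood maximal operator. For $v\in C^1(\R^2)$ and all $x,y$,
\[
|v(x)-v(y)|\le C_0|x-y|\big(\cM|\nabla v|(x)+\cM|\nabla v|(y)\big),
\]
see \cite{Ha}. The maximal and Calder\'on-Zygmund theorems \cite{St} give $\|\cM|\nabla K*w|\|_{L^q}\le C_q\|w\|_{L^q}$ for $1<q<\infty$.
\end{itemize}
If $v$ is regular, then $\cM|\nabla v|$ is bounded and Lipschitz in $(t,x)$, being a supremum of averages of translates of $|\nabla v|$.

\subsection{A two-point maximum principle}
\begin{lem}\label{lem:two}
Let $a,b$ be regular divergence-free fields on $[0,T]\times D$, let $\nu,\mu\ge0$, and let $\theta,\eta$ solve
\[
\partial_t\theta+a\cdot\nabla\theta=\nu\Delta\theta,\qquad\partial_t\eta+b\cdot\nabla\eta=\mu\Delta\eta,\qquad\theta(0)=\eta(0)=\phi\in C_c^\infty(D).
\]
Let $0<h<1$, and let $m\ge0$ be a bounded Lipschitz function on $[0,T]\times D$ with
\begin{equation}\label{eq:m}
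|b(t,x)-b(t,y)|\le\sqrt{h^2+|x-y|^2}\,\big(m(t,x)+m(t,y)\big)\qquad\mbox{for all }x,y\in\R^2 .
\end{equation}
Then, with $\Lambda:=1+2\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^\infty}$,
\begin{equation}\label{eq:two}
\sup_{t\in[0,T]}\|\theta-\eta\|_*\le\frac{\Lambda}{|\ln h|}\left(1+\int_0^T\Big(2\|m\|_*+\frac{\|a-b\|_*}{h}+\frac{2(\nu+\mu)}{h^2}\Big)\de t\right).
\end{equation}
\end{lem}
\begin{proof}
On $[0,T]\times\R^2\times\R^2$ consider the operator
\[
\cL:=\partial_t+a(t,x)\cdot\nabla_x+b(t,y)\cdot\nabla_y-\nu\Delta_x-\mu\Delta_y ,
\]
which annihilates $\theta(t,x)-\eta(t,y)$. The function $\ell(z):=\frac12\ln(1+|z|^2/h^2)$ satisfies $|\nabla\ell|\le(h^2+|z|^2)^{-1/2}$ and $\Delta\ell\le2/h^2$. By \eqref{eq:m},
\[
\cL[\ell(x-y)]=(a(t,x)-b(t,y))\cdot\nabla\ell-(\nu+\mu)\Delta\ell\ge-F(t,x)-m(t,y),
\]
where $F:=m+|a-b|/h+2(\nu+\mu)/h^2$. Given $\e>0$, mollification provides regular functions with $F\le F_\e\le F+\e$ and $m\le m_\e\le m+\e$. Let $f,g$ solve
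\[
\partial_tf+a\cdot\nabla f-\nu\Delta f=F_\e,\qquad\partial_tg+b\cdot\nabla g-\mu\Delta g=m_\e,\qquad f(0)=g(0)=0 .
\]
Then $W:=1+\ell(x-y)+f(t,x)+g(t,y)$ satisfies $\cL W\ge0$. We claim that
\begin{equation}\label{eq:barrier}
|\theta(t,x)-\eta(t,y)|\le\frac{\Lambda}{|\ln h|}\,W(t,x,y).
\end{equation}

For $r=|x-y|>0$ we have $|\ln h|\le\ell(x-y)+\ln(1/r)$, and so $\min\{r,1\}|\ln h|\le\ell(x-y)+1$. Since $|\phi(x)-\phi(y)|\le\Lambda\min\{r,1\}$, the claim holds at $t=0$. For either sign, the function
\[
\Phi:=\pm(\theta(t,x)-\eta(t,y))-\Lambda W/|\ln h|
\]
is thus bounded above, is nonpositive at $t=0$, and satisfies $\cL\Phi\le0$. The maximum principle gives $\Phi\le0$, which is \eqref{eq:barrier}. In detail, put $\langle x\rangle=(1+|x|^2)^{1/2}$ and take $A$ so large that $\Psi=At+\langle x\rangle+\langle y\rangle$ satisfies $\cL\Psi>0$. For each $\sigma>0$ the function $\Phi-\sigma\Psi$ attains its maximum, and can do so only at $t=0$.

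Now put $y=x$ in \eqref{eq:barrier} to get
\[
|\theta-\eta|\le\frac{\Lambda}{|\ln h|}(1+f+g).
\]
We take the norm $\|\cdot\|_*$, bound $f$ and $g$ by (F1), and let $\e\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
\begin{proof}
We compare the solutions of \eqref{eq:ns} with two viscosities $\nu$ and $\mu$.

\step{1}{The velocities converge strongly.}
Let $k$ be smooth with $\|K-k\|_{L^1}\le\e$. By Lemma~\ref{lem:weak}, $k*\omv(t,x)$ converges uniformly in $t$ for each $x$. These functions are equi-Lipschitz in $x$, so they converge uniformly in $(t,x)$. Since $\|(K-k)*\omv(t)\|_{L^1}\le\e\|\omv_0\|_{L^1}$, the sequence $\uv$ is Cauchy in $C([0,T];L^1)$. Its limit is $u$, and $h_\nu\to0$.

\step{2}{The vorticities form a Cauchy sequence.}
Choose a smooth $\phi$ with $\|\phi-\om_0\|_{L^p}\le\delta/3$. As in \cite{CDE}, let $\theta^\nu$ solve
\begin{equation}\label{eq:theta}
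\partial_t\theta^\nu+\uv\cdot\nabla\theta^\nu=\nu\Delta\theta^\nu,\qquad\theta^\nu(0)=\phi .
\end{equation}
By (F1), $\|\omv(t)-\theta^\nu(t)\|_{L^p}\le\|\omv_0-\om_0\|_{L^p}+\delta/3$. The difference $w=\theta^\nu(t)-\theta^\mu(t)$ is bounded by $\Lambda$, so $\|w\|_{L^p}^p\le\Lambda^{p-1}\|w\|_{L^1}$. Distinguishing whether or not $\|w\|_{L^p}\le\delta/3$, we find
\[
\|w\|_{L^p}\le\delta/3+(3\Lambda/\delta)^{p-1}\|w\|_{L^1}.
\]
By (F2) we may apply Lemma~\ref{lem:two} with $a=\uv$, $b=u^\mu$ and $m=C_0\cM|\nabla u^\mu|$, and then $\|m(t)\|_{L^1}\le C_p\|\om_0^\mu\|_{L^p}$. Altogether, for every $h\in(0,1)$,
\begin{equation}\label{eq:cauchy}
\begin{aligned}
\sup_{t\in[0,T]}\|\omv-\om^\mu\|_{L^p}\le{}&\delta+\|\omv_0-\om_0\|_{L^p}+\|\om^\mu_0-\om_0\|_{L^p}\\
&+\frac{C_\delta}{|\ln h|}\Big(1+2C_pT\|\om_0^\mu\|_{L^p}+\frac{\|\uv-u^\mu\|_{L^1(L^1)}}{h}+\frac{2T(\nu+\mu)}{h^2}\Big),
\end{aligned}
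\end{equation}
where $C_\delta=\Lambda(3\Lambda/\delta)^{p-1}$. Letting $\nu,\mu\to0$, then $h\to0$, then $\delta\to0$, we see that $\omv$ is Cauchy in $C([0,T];L^p)$. Its limit is $\curl u$.

\step{3}{The estimate.}
In \eqref{eq:cauchy} fix $\nu$, take $h=h_\nu$ and let $\mu\to0$. This gives \eqref{eq:rate} with the constant $2C_\delta(1+T+C_pT\|\om_0\|_{L^p})$.
\end{proof}

\section{Renormalization of the limit}\label{sec:ren}
We finally show that the hypothesis on the limit in Theorem~\ref{thm:main} is always satisfied. The splitting of the vorticity in Step 2 below is in the spirit of \cite{BC}, and the kernel $k_h$ is borrowed from \cite{CJ}.

\begin{thm}\label{thm:ren}
Let $D=\R^2$ or $D=\T$, and assume \eqref{H}. Then $\omv$ converges in $C([0,T];L^1\cap L^p(D))$ to some $\om$, and $(u,\om)$ is a renormalized solution of \eqref{eq:e}.
\end{thm}
\begin{proof}
Given $\phi\in C_c^\infty(D)$, define $\theta^\nu$ by \eqref{eq:theta}. By (F1),
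\begin{equation}\label{eq:close}
\|\omv(t)-\theta^\nu(t)\|_{L^q}\le\|\omv_0-\phi\|_{L^q},\qquad1\le q\le p .
\end{equation}

\step{1}{Tails and velocities.}
We claim that $\sup_t\|\uv-u^\mu\|_*\to0$ as $\nu,\mu\to0$. On $\T$ this is Step 1 of the previous proof, which holds for $p=1$ as well. On $\R^2$ we have $\|\uv\|_*\le\|K\|_*\|\omv_0\|_{L^1}$, and $\theta^\nu$ is bounded in $L^1\cap L^\infty$. Since $|\theta^\nu|$ is a subsolution of \eqref{eq:theta},
\begin{equation}\label{eq:tail}
\frac{\mathrm d}{\mathrm dt}\int\langle x\rangle|\theta^\nu|\de x\le\int(|\uv|+2\nu)|\theta^\nu|\de x\le C,
\qquad\mbox{so}\qquad\int_{|x|>R}|\theta^\nu|\de x\le\frac{C}{R},
\end{equation}
with constants independent of $\nu$ and $t$. As $\phi$ is arbitrary, \eqref{eq:close} gives
\[
\lim_{R\to\infty}\limsup_{\nu\to0}\sup_t\int_{|x|>R}|\omv|\de x=0 .
\]
Choose $k\in C_c^\infty$ with $\|K-k\|_*\le\e$. As before, $k*(\omv-\om^\mu)\to0$ locally uniformly, and the tail bound makes this convergence uniform on $[0,T]\times\R^2$. The claim follows because $\|(K-k)*\omv\|_*\le\e\|\omv_0\|_{L^1}$.

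\step{2}{The choice of $m$.}
Let $0<h\le\frac12$, and let $d(z)$ be the distance from $z$ to $0$ if $D=\R^2$, and to $\Z^2$ if $D=\T$. Then $|K|\le C/d$ and $|\nabla K|\le C/d^2$. Suppose that $d:=d(z)\le d(z')$ and put $s=|z-z'|$. Using the gradient bound if $s\le d/2$, and the size bound otherwise,
\[
|K(z)-K(z')|\le C\,\frac{\min\{s,d\}}{d^2}\le C(h+s)\,k_h(z),\qquad k_h(z):=\frac1{d(z)(h+d(z))}.
\]
By symmetry, $|K(z)-K(z')|\le C(h+|z-z'|)(k_h(z)+k_h(z'))$ for all $z,z'$. Integration in polar coordinates gives $\|k_h\|_*\le C|\ln h|$.

Take a second function $\psi\in C_c^\infty(D)$ and write $\om^\mu=w+r$, where $w$ solves \eqref{eq:theta} with viscosity $\mu$, velocity $u^\mu$ and datum $\psi$. We apply (F2) to $K*w$ and the kernel inequality to $K*r$. This shows that \eqref{eq:m} holds for $b=u^\mu$ with the bounded Lipschitz function
\[
m=C\big(\cM|\nabla K*w|+k_h*|r|\big).
\]
By (F1), (F2) and the embedding $L^2\subset L^1+L^\infty$,
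\[
\|m(t)\|_*\le C\|\psi\|_{L^2}+C|\ln h|\,\|\om_0^\mu-\psi\|_{L^1}.
\]

\step{3}{Convergence.}
Lemma~\ref{lem:two} and the first two steps give
\[
\limsup_{\nu,\mu\to0}\,\sup_t\|\theta^\nu-\theta^\mu\|_*\le\frac{\Lambda(1+CT\|\psi\|_{L^2})}{|\ln h|}+C\Lambda T\|\om_0-\psi\|_{L^1}.
\]
Letting $h\to0$ and then $\psi\to\om_0$ in $L^1$, we find that the left-hand side is zero. By \eqref{eq:tail} and the bound $|\theta^\nu|\le\Lambda$, the sequence $\theta^\nu$ converges in $C([0,T];L^1\cap L^p)$ to some $\theta$. Since $\phi$ can be taken arbitrarily close to $\om_0$, \eqref{eq:close} shows that $\omv$ is Cauchy in the same space. Its limit $\om$ satisfies $u=K*\om$.

\step{4}{The limit equation.}
Let $\eta^\nu$ solve $\partial_t\eta^\nu+\uv\cdot\nabla\eta^\nu=0$ with datum $\phi$. We apply Lemma~\ref{lem:two} with $a=b=\uv$, diffusivities $\nu$ and $0$, and the function $m$ that Step 2 associates with $\uv$. The same order of limits gives $\sup_t\|\theta^\nu-\eta^\nu\|_*\to0$. For $\gamma$ as in Definition~\ref{def:ren}, it follows that $\gamma(\eta^\nu)\to\gamma(\theta)$ in $L^2_{\mathrm{loc}}([0,T]\times D)$. Each $\gamma(\eta^\nu)$ is a classical solution of the transport equation with velocity $\uv$. By \eqref{H} we can pass to the limit, so \eqref{eq:ren} holds with $\theta,\phi$ in place of $\om,\om_0$. Finally let $\phi\to\om_0$ in $L^1$. Then $\theta\to\om$ in $C([0,T];L^1)$ by \eqref{eq:close}, and \eqref{eq:ren} follows by dominated convergence.
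\end{proof}

\begin{thebibliography}{99}

\bibitem{BA} \textsc{M. Ben-Artzi}: \emph{Global solutions of two-dimensional Navier-Stokes and Euler equations.} Arch. Ration. Mech. Anal. \textbf{128} (1994), 329--358.

\bibitem{BCC} \textsc{P. Bonicatto, G. Ciampa, G. Crippa}: \emph{On the advection-diffusion equation with rough coefficients: weak solutions and vanishing viscosity.} J. Math. Pures Appl. \textbf{167} (2022), 204--224.

\bibitem{BC} \textsc{F. Bouchut, G. Crippa}: \emph{Lagrangian flows for vector fields with gradient given by a singular integral.} J. Hyperbolic Differ. Equ. \textbf{10} (2013), 235--282.

\bibitem{BJ} \textsc{D. Bresch, P.-E. Jabin}: \emph{Global existence of weak solutions for compressible Navier-Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor.} Ann. of Math. \textbf{188} (2018), 577--684.

\bibitem{CJ} \textsc{N. Champagnat, P.-E. Jabin}: \emph{Strong solutions to stochastic differential equations with rough coefficients.} Ann. Probab. \textbf{46} (2018), 1498--1541.

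\bibitem{CCS} \textsc{G. Ciampa, G. Crippa, S. Spirito}: \emph{Strong convergence of the vorticity for the 2D Euler equations in the inviscid limit.} Arch. Ration. Mech. Anal. \textbf{240} (2021), 295--326. Theorem numbers refer to arXiv:2008.12133.

\bibitem{CDE} \textsc{P. Constantin, T. D. Drivas, T. M. Elgindi}: \emph{Inviscid limit of vorticity distributions in the Yudovich class.} Comm. Pure Appl. Math. \textbf{75} (2022), 60--82.

\bibitem{CIL} \textsc{M. G. Crandall, H. Ishii, P.-L. Lions}: \emph{User's guide to viscosity solutions of second order partial differential equations.} Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{CDL} \textsc{G. Crippa, C. De Lellis}: \emph{Estimates and regularity results for the DiPerna-Lions flow.} J. Reine Angew. Math. \textbf{616} (2008), 15--46.

\bibitem{CNSS} \textsc{G. Crippa, C. Nobili, C. Seis, S. Spirito}: \emph{Eulerian and Lagrangian solutions to the continuity and Euler equations with $L^1$ vorticity.} SIAM J. Math. Anal. \textbf{49} (2017), 3973--3998.

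\bibitem{CS} \textsc{G. Crippa, S. Spirito}: \emph{Renormalized solutions of the 2D Euler equations.} Comm. Math. Phys. \textbf{339} (2015), 191--198.

\bibitem{DPL} \textsc{R. J. DiPerna, P.-L. Lions}: \emph{Ordinary differential equations, transport theory and Sobolev spaces.} Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{DPM} \textsc{R. J. DiPerna, A. Majda}: \emph{Concentrations in regularizations for 2-D incompressible flow.} Comm. Pure Appl. Math. \textbf{40} (1987), 301--345.

\bibitem{Ha} \textsc{P. Haj{\l}asz}: \emph{Sobolev spaces on an arbitrary metric space.} Potential Anal. \textbf{5} (1996), 403--415.

\bibitem{LMN} \textsc{M. C. Lopes Filho, A. L. Mazzucato, H. J. Nussenzveig Lopes}: \emph{Weak solutions, renormalized solutions and enstrophy defects in 2D turbulence.} Arch. Ration. Mech. Anal. \textbf{179} (2006), 353--387.

\bibitem{NSS} \textsc{V. Navarro-Fern\'andez, A. Schlichting, C. Seis}: \emph{Optimal stability estimates and a new uniqueness result for advection-diffusion equations.} arXiv:2102.07759.

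\bibitem{NSW} \textsc{H. J. Nussenzveig Lopes, C. Seis, E. Wiedemann}: \emph{On the vanishing viscosity limit for 2D incompressible flows with unbounded vorticity.} Nonlinearity \textbf{34} (2021), 3112--3121.

\bibitem{Se} \textsc{C. Seis}: \emph{A quantitative theory for the continuity equation.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 1837--1850.

\bibitem{St} \textsc{E. M. Stein}: \emph{Singular Integrals and Differentiability Properties of Functions.} Princeton University Press, 1970.

\bibitem{V} \textsc{A. Visintin}: \emph{Strong convergence results related to strict convexity.} Comm. Partial Differential Equations \textbf{9} (1984), 439--466.

\end{thebibliography}
\end{document}
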